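\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Intrinsic parallel transport along Wasserstein geodesics]
{Intrinsic parallel transport along an arbitrary Wasserstein geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrunin's construction of parallel transport carries a vector along a
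geodesic through $Q$ thin triangles of width $s$. We prove that in the
Wasserstein space of a closed Riemannian manifold it converges in norm as
$s\to0$ and $Q\to\infty$, with no assumption on the curvature or on the
measures. In the interior of a minimizing geodesic, no relation between $s$
and $Q$ is needed. For geodesics that do not extend, $\inf sQ>0$ is the exact
condition, and at the point of arrival the convergence can be merely weak.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Throughout, $M$ is a closed connected smooth Riemannian manifold and $P(M)$ is
its space of probability measures, with the Wasserstein distance $W_2$. For
$\mu\in P(M)$, write $\Tan_\mu$ for the closure in $L^2(TM,\mu)$ of the
gradients of smooth functions. This is the linear part of the tangent cone at
$\mu$. It is the whole cone when $\mu$ is absolutely continuous
\cite[Corollary 6.6]{G11}.

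Petrunin \cite{P} constructed a parallel transport along the interior of a
minimizing geodesic in an Alexandrov space. One cuts the geodesic into $Q$
pieces. At the end of a piece, one moves for a time $s$ in the given
direction and joins the resulting point to the beginning of the piece. The
change of initial velocity, divided by $s$, is the next vector. The limits
$s\to0$ and then $Q\to\infty$ are taken along subsequences.

Lott \cite{L17} carried this over to $P(M)$, replacing each step by its
linearization, a Jacobi field. He assumed that $M$ has nonnegative sectional
curvature, and that the geodesic consists of absolutely continuous measures of
full support, has uniformly $C^2$ potentials and lies in the interior of a
minimizing geodesic. His theorem gives a subsequence of the approximations
that converges weakly to a weak solution of the parallel transport equation of
\cite{L08}. It gives norm convergence if the geodesic is smooth and the
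equation has a smooth solution.

We remove these assumptions, and we also dispense with the linearization. A
\emph{plan} at $\mu$ is a probability measure $U$ on $TM$ that projects to
$\mu$ and has $\|U\|^2=\int|u|^2\,dU<\infty$. A vector field
$X\in L^2(TM,\mu)$ is a special case. Plans can be rescaled and translated by
vector fields, so that $\|U-X\|^2=\int|u-X(x)|^2\,dU(x,u)$. We write $\bar U$
for the vector field of barycenters of $U$, and $\exp(U)\in P(M)$ for the
image of $U$ under the exponential map. A plan $\Xi$ at $\mu$ is
\emph{optimal} if $\|\Xi\|=W_2(\mu,\exp(\Xi))$. The optimal plans are the
initial velocities of the minimizing geodesics that start at $\mu$.

Let $c:[-a,1+b]\to P(M)$ be a minimizing geodesic, where $a,b\ge0$, and put
$\mu_t=c(t)$. We transport from $t=1$ to $t=0$. For $-a<t<1+b$, the velocity
of $c$ is a vector field $v_t$. Given $V_1\in\Tan_{\mu_1}$, $s\in(0,1]$ and
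$Q\in\Z^+$, put $h=1/Q$, $t_i=ih$ and $U_Q=V_1$. Once $U_{i+1}$ is known,
choose any optimal plan $\Xi_i$ at $\mu_{t_i}$ with
$\exp(\Xi_i)=\exp(sU_{i+1})$ and put
\begin{equation} \label{ladder}
U_i=\frac1s\left(\Xi_i-hv_{t_i}\right).
\end{equation}
We call $\{U_i\}$ a \emph{ladder}. It is defined down to $i=1$. It is defined
down to $i=0$ if the velocity of $c$ at time zero is a vector field $v_0$, as
happens when $a>0$ or when $\mu_0$ is absolutely continuous. Weak solutions
are recalled in Definition \ref{weakdef}.

\begin{theorem} \label{main}
For any $M$, $c$ and $V_1$ as above, there is exactly one weak solution
$(V,V_0,V_1)$ of the parallel transport equation on $[0,1]$ with
$\int_0^1\|V(t)\|^2\,dt\le\|V_1\|^2$. It is continuous and of constant norm on
$(0,1]$, with $V(1)=V_1$. Put $V(0)=V_0$.

Take any sequence of ladders with $s\to0$ and $Q\to\infty$. Assume at least
one of the following:
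\begin{enumerate}
\item[(i)] $b>0$;
\item[(ii)] $V_1$ is the gradient of a smooth function;
\item[(iii)] $sQ$ is bounded away from zero.
\end{enumerate}
Then these conclusions hold along the whole sequence.
\begin{enumerate}
\item For every $\epsilon>0$,
\[
\max_{t_i\ge\epsilon}\|U_i-V(t_i)\|\to0
\quad\text{and}\quad
\frac1Q\sum_{i=1}^Q\|U_i-V(t_i)\|^2\to0.
\]
\item If $a>0$ then $\max_{0\le i\le Q}\|U_i-V(t_i)\|\to0$.
\item If $v_0$ is a vector field and {\rm(iii)} holds, then $\bar U_0$
converges weakly to $V_0$. If moreover $sQ\to\infty$ and $\|V_0\|=\|V_1\|$,
then $\|U_0-V_0\|\to0$.
\end{enumerate}
\end{theorem}

In the interior of a minimizing geodesic, the ladder therefore converges
uniformly, however $s$ and $Q$ are related and whichever optimal plans are
chosen. One would like the same statement on every minimizing geodesic. This
is false, at both ends.

\begin{theorem} \label{sharp}
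Fix a sequence of parameters with $s\to0$ and $Q\to\infty$. There are
minimizing geodesics $c:[0,1]\to P(M)$ of absolutely continuous measures with
the following properties.
\begin{enumerate}
\item If $\inf sQ=0$, there is one on a flat $2$-torus, with a bounded vector
field $V_1\in\Tan_{\mu_1}$, for which $\min_{i<Q}\|U_i\|\to\infty$ along a
subsequence.
\item In all cases there is one on the circle, with a smooth gradient $V_1$,
for which $\|V_0\|<\|V_1\|$ and $U_0$ does not converge to $V_0$ in norm.
Along the reversed geodesic, there is a nonzero weak solution with terminal
value zero.
\end{enumerate}
\end{theorem}

For Lott's linearized approximations ${\mathcal V}_Q$, whose definition is
recalled in Subsection \ref{sec31}, we obtain the following.

\begin{theorem} \label{linear}
Let $M$ and $c$ be arbitrary, with $a,b>0$. Each $V_1\in\Tan_{\mu_1}$ is the
terminal value of only one weak solution, and $V_1\mapsto V_0$ is an isometry
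onto $\Tan_{\mu_0}$. There is some $K=K(M,c)$ such that for large $Q$,
\[
\sup_{t\in[0,1]}\|{\mathcal V}_Q(t)-V(t)\|\le\frac KQ\,\|V_1\|.
\]
The order $1/Q$ cannot be improved, even for smooth positive densities on the
circle.
\end{theorem}

\begin{remark}
The limit in these theorems is the parallel transport of Ambrosio and Gigli
\cite{AG,G12}, who obtained it by composing orthogonal projections. The weak
formulation, the Lipschitz dependence of the tangent spaces on time, and the
fact that one can transport out of an endpoint but not always into it, go back
to their work. Lemma \ref{regular}, which says that every weak solution is
parallel in their sense, appears to be new. Only a weak--strong uniqueness
statement is proved in \cite{L17}.
\end{remark}

\begin{remark}
Shen \cite{S} observed that Lott's step agrees with the projection to second
order, and deduced that the two schemes have the same limit. The error bound
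in Theorem \ref{linear} is a quantitative form of that observation. Saidi,
Mena, Wasserman and Gunsilius \cite{SMWG} study a related linear scheme along
regular geodesics. Our main contributions are Theorems \ref{main} and
\ref{sharp}, in which each step solves a nonlinear transport problem. A
different nonlinear construction is proposed in \cite{S}, conditionally on
three unproved assumptions. On a finite-dimensional manifold, (\ref{ladder})
is a form of the fanning scheme of \cite{LCJPD}, whose analysis uses the
smoothness of the exponential map. No such smoothness is available in $P(M)$.
We use instead an almost monotone quantity (Lemma \ref{energy}), suggested by
\cite[Lemma 1.8]{P}, and follow Lott in passing to a weak solution.
\end{remark}

\begin{remark}
At a singular measure the tangent cone can be larger than $\Tan_\mu$, and we
do not transport its nonlinear part. By an example of Juillet \cite{J}, the
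full cones along the interior of a geodesic need not be isometric.
\end{remark}

Section \ref{sec2} classifies the weak solutions. Section \ref{sec3} contains
the proofs of Theorems \ref{linear} and \ref{main}, followed by the examples.

\section{Weak solutions of the parallel transport equation} \label{sec2}

We may assume that $a,b\le1$. Put $J=(-a,1+b)$ and let $D$ be the diameter of
$M$. By \cite[Corollary 7.22]{V}, there is a probability measure $\pi$ on the
constant speed minimizing geodesics $\gamma:[-a,1+b]\to M$ under which
$\gamma(t)$ has law $\mu_t$ and the two endpoints are optimally coupled. Let
$\Gamma$ be its support. Then $|\dot\gamma|\le D$ on $\Gamma$.

Mather's shortening lemma \cite[Corollary 8.2]{V} says that for each compact
interval $I\subset J$ there is a constant $C_I$ with
\[
\sup_r d(\gamma(r),\gamma'(r))\le C_I\,d(\gamma(t),\gamma'(t))
\qquad(\gamma,\gamma'\in\Gamma,\ t\in I).
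\]
In particular, $\gamma(t)$ determines $\gamma$. For a fixed small $\tau$ we
have $\dot\gamma(t)=\tau^{-1}\exp_{\gamma(t)}^{-1}\gamma(t+\tau)$. It follows
that $v_t(\gamma(t))=\dot\gamma(t)$ defines a Lipschitz vector field on
$\{(t,\gamma(t)):t\in I,\ \gamma\in\Gamma\}$.

Let $H$ be the Hilbert space of $\pi$-square-integrable maps that assign to
each $\gamma\in\Gamma$ a parallel vector field along $\gamma$. For every $t$,
we embed $L^2(TM,\mu_t)$ isometrically in $H$ by extending $X(\gamma(t))$ to a
parallel field along $\gamma$. Let $\T_t\subset H$ be the image of
$\Tan_{\mu_t}$ and let $\Pi_t$ be the orthogonal projection onto it.
Continuity in time always refers to $H$. For a smooth function $f(t,x)$,
possibly independent of $t$, let $G_f(t)\in\T_t$ be the image of
$\nabla f(t)$. This is a smooth curve in $H$, with
$\dot G_f=\nabla\partial_tf+\nabla_{\dot\gamma}\nabla f$.

\begin{definition} \label{weakdef} (\cite{AG}, \cite[Section 2]{L17})
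Let $V\in L^2([0,1];H)$, with $V(t)\in\T_t$ for almost all $t$, and let
$V_0\in\T_0$, $V_1\in\T_1$. The triple $(V,V_0,V_1)$ is a \emph{weak solution}
if
\begin{equation} \label{weak}
\<G_f(1),V_1\>-\<G_f(0),V_0\>=\int_0^1\<\dot G_f,V\>\,dt
\end{equation}
for all $f\in C^\infty([0,1]\times M)$.
\end{definition}

Written out, the integrand is
$\int_M(\<\nabla\partial_tf,V\>+\Hess f(v_t,V))\,d\mu_t$. As in \cite{AG}, we
call a curve $V$ \emph{parallel} if it is locally Lipschitz in $H$, with
$V(t)\in\T_t$ for all $t$ and $\dot V(t)\perp\T_t$ for almost all $t$. Two
parallel fields have a constant inner product. We first construct test
functions whose gradients move at a speed controlled by an $L^2$-norm.

\begin{lemma} \label{test}
Let $I\subset J$ be a compact interval. There is some $L<\infty$ with the
following property. Given $r\in I$, $g\in C^\infty(M)$ and $\epsilon>0$, there
is some $f\in C^\infty(I\times M)$ with $f(r)=g$ and
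\[
\sup_{t\in I}\|\dot G_f(t)\|\le L\|G_g(r)\|+\epsilon.
\]
Consequently, for $r,t\in I$,
\begin{equation} \label{proj}
\|(1-\Pi_t)\Pi_r\|\le L|t-r|,\qquad \|\Pi_t-\Pi_r\|\le2L|t-r|.
\end{equation}
\end{lemma}
\begin{proof}
Extend $v$ to a Lipschitz time-dependent vector field on $M$ and mollify it at
scale $\delta\le1$. This gives smooth fields $w$ with $|w-v|\le C\delta$,
$|\nabla w|\le C$ and $|\nabla^2w|\le C/\delta$, where $C$ depends only on
$M$, $c$ and $I$. Let $\Theta_t$ be the flow of $w$ from time $t$ to time $r$.
The variational equations and Gronwall's inequality give $|d\Theta_t|\le C$
and $|\nabla d\Theta_t|\le C/\delta$. Hence $f(t)=g\circ\Theta_t$ satisfies
\[
|\nabla f|\le C|\nabla g|\circ\Theta_t,\qquad
|\Hess f|\le C\|\Hess g\|_\infty+C\delta^{-1}|\nabla g|\circ\Theta_t.
\]
Taking the gradient of $\partial_tf+\<w,\nabla f\>=0$, we find
\[
\dot G_f=\nabla_{v-w}\nabla f-(\nabla w)^*\nabla f .
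\]
The curve $t\mapsto\Theta_t(\gamma(t))$ has velocity $d\Theta_t(v-w)$, so it
stays within $C\delta$ of $\gamma(r)$. Thus along each $\gamma\in\Gamma$,
\[
|\dot G_f(t)|\le C|\nabla g|(\gamma(r))+C\delta\|\Hess g\|_\infty.
\]
The first claim follows on taking $\delta$ small. Since $G_f(t)\in\T_t$, the
distance from $G_g(r)$ to $\T_t$ is at most $L|t-r|\,\|G_g(r)\|$. This gives
the first inequality in (\ref{proj}). The second follows from
$\Pi_t-\Pi_r=\Pi_t(1-\Pi_r)-(1-\Pi_t)\Pi_r$.
\end{proof}

\begin{lemma} \label{regular}
Let $I\subset J$ be a compact interval and let $V\in L^2(I;H)$, with
$V(t)\in\T_t$ for almost all $t$. Suppose that $\int_I\<\dot G_f,V\>\,dt=0$
for all smooth $f$ that vanish near $\partial I$. Then $V$ agrees almost
everywhere with a parallel field on $I$.
\end{lemma}
\begin{proof}
Multiplying $f$ by functions of $t$ shows that for every
$f\in C^\infty(I\times M)$, the distributional derivative of $\<G_f,V\>$ is
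$\<\dot G_f,V\>$. Let $r$ and $t$ be Lebesgue points of $V$, with
$V(r)\in\T_r$ and $V(t)\in\T_t$. Then
\begin{equation} \label{ftc}
\<G_f(t),V(t)\>-\<G_f(r),V(r)\>=\int_r^t\<\dot G_f,V\>\,d\tau,
\end{equation}
or equivalently
\[
\<G_f(r),V(t)-V(r)\>=\int_r^t\<\dot G_f(\tau),V(\tau)-V(t)\>\,d\tau .
\]
Insert the functions of Lemma \ref{test} and let $\epsilon\to0$. As $g$ is
arbitrary, this bounds $\Pi_r(V(t)-V(r))$. The other component is
$(1-\Pi_r)V(t)$, which is bounded by (\ref{proj}). Altogether,
\[
\|V(t)-V(r)\|\le2L|t-r|\,\|V(t)\|+L\left|\int_r^t\|V\|\,d\tau\right|.
\]
Fixing $t$ shows that $V$ is essentially bounded. The same inequality then
shows that $V$ has a Lipschitz representative. It lies in $\T_t$ for all $t$,
by (\ref{proj}), and satisfies (\ref{ftc}) for all $r$ and $t$. Wherever $V$
is differentiable, (\ref{ftc}) gives $\<G_f(t),\dot V(t)\>=0$ for all $f$.
\end{proof}

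The next lemma is known \cite{AG,G12}, and has a short proof in our setting.

\begin{lemma} \label{exist}
Given $r\in J$ and $X\in\T_r$, there is a unique parallel field $V$ on $J$
with $V(r)=X$.
\end{lemma}
\begin{proof}
Uniqueness holds because the norm of a parallel field is constant. Take a
partition $r=r_0<\dots<r_m=r'$, with $r'\in J$. Put $X_0=X$ and
$X_{k+1}=\Pi_{r_{k+1}}X_k$. Let $W$ equal $X_k$ on $[r_k,r_{k+1})$, so that
$\|W\|\le\|X\|$. If $f(r')=0$ then
\[
\int_r^{r'}\<\dot G_f,W\>\,dt
=\sum_k\big(\<G_f(r_{k+1}),X_{k+1}\>-\<G_f(r_k),X_k\>\big)=-\<G_f(r),X\>.
\]
Let $V$ be a weak limit of such step functions as the mesh goes to zero. It
satisfies the same identity, and $V(t)\in\T_t$ almost everywhere by
(\ref{proj}). By Lemma \ref{regular} it is parallel, and (\ref{ftc}) gives
$V(r)=X$. Times before $r$ are treated in the same way.
\end{proof}

We write $P_{r,t}:\T_r\to\T_t$ for the resulting surjective isometries.

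We now come to the times $0$ and $1$, which need not belong to $J$. Let
${\mathcal P}$ be the Hilbert space of parallel fields on $(0,1)$. Take
$W\in{\mathcal P}$, $g\in C^\infty(M)$ and $e\in\{0,1\}$. The function
$\<G_g,W\>$ has the bounded derivative $\<\dot G_g,W\>$, so it has a limit at
$e$. The limit is at most $\|G_g(e)\|\,\|W\|$ in absolute value. Hence there
is a linear map $\tr_e:{\mathcal P}\to\T_e$, of norm at most one, with
\[
\lim_{t\to e}\<G_g(t),W(t)\>=\<G_g(e),\tr_eW\>.
\]
If $e\in J$ then $\tr_eW$ is the value at $e$ of the parallel extension of
$W$.

\begin{proposition} \label{classify}
The weak solutions are the triples $(W,\tr_0W,\tr_1W)$ with
$W\in{\mathcal P}$. For $V_1\in\T_1$, the field $V=\tr_1^*V_1$ satisfies
$\lim_{t\to1}V(t)=V_1$ in $H$. It gives the only weak solution with terminal
value $V_1$ and norm at most $\|V_1\|$. If $b>0$, it gives the only weak
solution with terminal value $V_1$.
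\end{proposition}
\begin{proof}
The first statement follows from Lemma \ref{regular} and (\ref{ftc}). For
$g\in C^\infty(M)$ and $W\in{\mathcal P}$,
\[
\<G_g(t)-(\tr_1^*G_g(1))(t),W(t)\>=-\int_t^1\<\dot G_g,W\>\,d\tau .
\]
By Lemma \ref{exist}, $W(t)$ can be any vector in $\T_t$. Therefore
\[
\|G_g(t)-(\tr_1^*G_g(1))(t)\|\le(1-t)\sup\|\dot G_g\|.
\]
This proves that $V(t)\to V_1$ when $V_1=G_g(1)$. The general case follows by
density, since $\|\tr_1^*\|\le1$. In particular, $\|V\|=\|V_1\|$ and
$\tr_1V=V_1$. Any other field with trace $V_1$ has the form $V+W$, with
$0\ne W\in\Ker(\tr_1)$. As $W\perp V$, it has a larger norm. If $b>0$ then
$\Ker(\tr_1)=0$.
\end{proof}

This proves the assertions about weak solutions in Theorems \ref{main} and
\ref{linear}.

\section{Parallel transport along Wasserstein geodesics} \label{sec3}

\subsection{Construction by Jacobi fields} \label{sec31}

Suppose that $a,b>0$. For $0\le r\le t\le1$ and $X\in\T_r$, let
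$E_{r,t}X\in H$ have the value
\[
(d\exp_{\gamma(r)})_{(t-r)\dot\gamma(r)}X(\gamma(r))
\]
at $\gamma(t)$. Put $A_{r,t}=\Pi_tE_{r,t}:\T_r\to\T_t$. The approximation of
\cite[Section 3.3]{L17} is the curve ${\mathcal V}_Q$ determined by
\[
{\mathcal V}_Q(1)=V_1,\qquad
{\mathcal V}_Q(t)=A_{t_i,t}{\mathcal V}_Q(t_i)\quad\text{for }t\in[t_i,t_{i+1}].
\]

Apply Lemma \ref{test} with $I=[0,1]$. For a parallel field $W$, we have
$\dot W=(1-\Pi_t)\dot W$, so (\ref{proj}) gives $\|\dot W\|\le L\|W\|$. Taking
$W(r)=X$, we get
\[
\|P_{r,t}X-\Pi_tX\|=\left\|\int_r^t(\Pi_t-\Pi_\tau)\dot W(\tau)\,d\tau\right\|
\le L^2(t-r)^2\|X\|.
\]
The Jacobi equation gives $\|E_{r,t}X-X\|\le C(t-r)^2\|X\|$. Hence
$A_{r,t}=P_{r,t}(1+B_{r,t})$, where $B_{r,t}$ is an operator on $\T_r$ of norm
at most $K'(t-r)^2$, with $K'=L^2+C$. For large $Q$, each $A_{t_i,t_{i+1}}$ is
thus invertible, and its inverse is within $2K'h^2$ of the isometry
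$P_{t_{i+1},t_i}$. Composing at most $Q+1$ maps gives
\[
\|{\mathcal V}_Q(t)-V(t)\|\le\big((1+2K'h^2)^{Q+1}-1\big)\|V_1\|.
\]
This is the estimate of Theorem \ref{linear}. Its optimality is shown in
Subsection \ref{sec34}.

\subsection{Estimates for a ladder} \label{sec32}

Now $a,b\ge0$ are arbitrary. From here on, $C$ denotes constants that depend
only on $M$. We call $\xi\in T_xM$ \emph{minimal} if $|\xi|=d(x,\exp\xi)$.
Optimal plans are concentrated on minimal vectors.

\begin{lemma} \label{compare}
If $p,q\in T_xM$ have length at most $2D$ then
\[
d^2(\exp p,\exp q)\le|p-q|^2+C|p\wedge q|^2.
\]
\end{lemma}
\begin{proof}
If $|m|\le2D$ and $n\perp m$ then $|(d\exp)_mn|^2\le(1+C|m|^2)|n|^2$, by the
Jacobi equation and compactness. With the Gauss lemma, this gives
$|(d\exp)_mn|^2\le|n|^2+C|m\wedge n|^2$ for all $n$. Apply it with $n=q-p$ and
$m$ on the segment from $p$ to $q$, where $m\wedge n=p\wedge q$.
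\end{proof}

The following fact is known \cite[Section 6]{G11}. We include a proof.

\begin{lemma} \label{bary}
If $\Xi$ is an optimal plan at $\mu$ then $\bar\Xi\in\Tan_\mu$. In particular,
$\bar U_i\in\T_{t_i}$.
\end{lemma}
\begin{proof}
Kantorovich duality \cite[Theorem 5.10]{V} gives a $D$-Lipschitz function
$\psi$ such that for $\Xi$-almost all $(x,\xi)$, the function
$\psi+\frac12d^2(\cdot,\exp\xi)$ is minimized at $x$. By Lemma \ref{compare},
\begin{equation} \label{subgrad}
\psi(\exp_xp)\ge\psi(x)+\<p,\xi\>-C|p|^2\qquad(|p|\le D).
\end{equation}
Take $w\in L^2(TM,\mu)$ orthogonal to $\Tan_\mu$, and a smooth vector field
$Y$ with flow $\Theta_\tau$. For a smooth function $\chi$, put
$\chi_\epsilon=\epsilon^{-1}\int_0^\epsilon\chi\circ\Theta_\tau\,d\tau$. If
$\epsilon$ is small, depending only on $Y$, then
\[
\frac1\epsilon\int(\chi\circ\Theta_\epsilon-\chi)\,d\mu
=\<\nabla\chi_\epsilon,Y\>=\<\nabla\chi_\epsilon,Y-w\>
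\le2\Lip(\chi)\|Y-w\|.
\]
Approximate $\psi$ uniformly by smooth $2D$-Lipschitz functions, and then let
$\epsilon\to0$ using (\ref{subgrad}). This gives $\<\bar\Xi,Y\>\le4D\|Y-w\|$.
Letting $Y\to\pm w$ shows that $\bar\Xi\perp w$. The last statement holds
because $\Xi_i$ and $hv_{t_i}$ are both optimal.
\end{proof}

Let $\phi_{-a}$ be a continuous Kantorovich potential for the endpoints of
$c$, and put $\phi_t(y)=\min_x\{\phi_{-a}(x)+d^2(x,y)/2(t+a)\}$ for $t>-a$. By
\cite[Theorems 5.10 and 7.36]{V}, for $-a\le r<t\le1+b$ we have
\begin{equation} \label{HJ}
\phi_t(y)-\phi_r(x)\le\frac{d^2(x,y)}{2(t-r)},
\end{equation}
with equality when $x=\gamma(r)$ and $y=\gamma(t)$ for some $\gamma\in\Gamma$.
The function $\phi_1$ is $D$-Lipschitz. Put
\[
k_i(x,z)=\tfrac12d^2(x,z)+h\phi_{t_i}(x)-h\phi_{t_{i+1}}(z),
\qquad \alpha_i=\frac h{t_{i+1}+a}.
\]
The cost $k_i$ has the same optimal couplings as $d^2$.

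We take $Q$ large. In particular, $h\le a$ if $a>0$, and $h\le b$ if $b>0$.
Call $i$ \emph{admissible} if $1\le i\le Q-1$, or if $i=0$ and $a>0$. Then
$t_i\in J$ and $\alpha_i\le\frac12$.

\begin{lemma} \label{pointwise}
Let $i$ be admissible and let $\gamma\in\Gamma$. Put $x=\gamma(t_i)$ and
$y=\gamma(t_{i+1})$.
\begin{enumerate}
\item If $w\in T_xM$ and $\xi=h\dot\gamma(t_i)+w$ is minimal, then
\[
k_i(x,\exp\xi)\ge\tfrac12(1-\alpha_i-Ch)|w|^2.
\]
\item If $t_{i+1}<1+b$, $w\in T_yM$ and $|w|\le2D$, then
\[
k_i(x,\exp w)\le\frac12\left(1+\frac h{1+b-t_{i+1}}+Ch\right)|w|^2.
\]
\item If $i\le Q-2$, $w\in T_yM$ and $\xi=h\dot\gamma(t_{i+1})+w$ is minimal,
then
\[
k_i(x,\exp w)\le k_{i+1}(y,\exp\xi)+Ch^2|w|^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $p=\dot\gamma(t_i)$ and $\tau=t_{i+1}+a$. Since
$\gamma(-a)=\exp_x(-(\tau-h)p)$, Lemma \ref{compare} gives
$d^2(\gamma(-a),\exp\xi)\le|\tau p+w|^2+C\tau^2|w|^2$. Also
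$\phi_{-a}(\gamma(-a))=\phi_{t_i}(x)-\frac12(\tau-h)|p|^2$. From (\ref{HJ}),
\[
\phi_{t_{i+1}}(\exp\xi)\le\phi_{t_i}(x)+\frac h2|p|^2+\<p,w\>
+\left(\frac1{2\tau}+C\right)|w|^2.
\]
As $d^2(x,\exp\xi)=|hp+w|^2$, this gives (1).

For (2) and (3), put $p=\dot\gamma(t_{i+1})$ and $z=\exp_yw$. We have
$x=\exp_y(-hp)$, so $d^2(x,z)\le|hp+w|^2+Ch^2|w|^2$. Using the equality case
of (\ref{HJ}),
\begin{equation} \label{star}
k_i(x,z)\le\tfrac12|w|^2+h\<p,w\>+h\phi_{t_{i+1}}(y)-h\phi_{t_{i+1}}(z)
+Ch^2|w|^2.
\end{equation}
It remains to bound $\phi_{t_{i+1}}(z)$ from below. In case (2), put
$\tau=1+b-t_{i+1}$. Apply (\ref{HJ}) and Lemma \ref{compare} to $z$ and
$\gamma(1+b)=\exp_y(\tau p)$. The result is
\[
\phi_{t_{i+1}}(z)\ge\phi_{t_{i+1}}(y)+\<p,w\>-\left(\frac1{2\tau}+C\right)|w|^2.
\]
In case (3), apply them to $z$ and $\exp\xi$, to get
\[
h\phi_{t_{i+1}}(z)\ge h\phi_{t_{i+2}}(\exp\xi)-\tfrac12h^2|p|^2-Ch^2|w|^2.
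\]
Inserting these into (\ref{star}) gives (2) and (3).
\end{proof}

Put $\nu_i=\exp(sU_i)$. There is a natural coupling of $\mu_{t_i}$ with
$\nu_{i+1}$, which we call the \emph{old coupling}. Choose $\gamma$ according
to $\pi$, choose $u$ according to the fiber of $U_{i+1}$ at $\gamma(t_{i+1})$,
and take the pair $(\gamma(t_i),\exp(su))$. Both of the next two lemmas
compare it with the optimal coupling given by $\Xi_i$.

\begin{lemma} \label{energy}
If $i$ is admissible and $i<j\le Q-1$ then, for every $s$,
\[
(1-\alpha_i-Ch)\|U_i\|^2\le\left(1+\frac1{Q-j}+Ch\right)\|U_j\|^2.
\]
\end{lemma}
\begin{proof}
For admissible $l$, put
${\mathcal E}_l=s^{-2}\int k_l(x,\exp\xi)\,d\Xi_l(x,\xi)$. By Lemma
\ref{pointwise}(1),
\[
{\mathcal E}_l\ge\tfrac12(1-\alpha_l-Ch)\|U_l\|^2\ge\tfrac18\|U_l\|^2.
\]
By optimality, $s^2{\mathcal E}_l$ is at most the $k_l$-cost of the old
coupling. If $l\le Q-2$, Lemma \ref{pointwise}(3) with $w=su$ gives
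\[
{\mathcal E}_l\le{\mathcal E}_{l+1}+Ch^2\|U_{l+1}\|^2
\le(1+Ch^2){\mathcal E}_{l+1}.
\]
Hence ${\mathcal E}_i\le(1+Ch){\mathcal E}_{j-1}$. Finally, Lemma
\ref{pointwise}(2) gives
\[
{\mathcal E}_{j-1}\le\frac12\left(1+\frac1{Q-j}+Ch\right)\|U_j\|^2. \qedhere
\]
\end{proof}

Lemma \ref{energy} is inefficient when $Q-j$ is small, so the first few steps
need a separate argument. It is modeled on the stability estimates for optimal
maps in \cite{G11b,MBNW}.

\begin{lemma} \label{step}
Given $g\in C^\infty(M)$, put $\delta_i=\|U_i-\nabla g\|$. There is a constant
$C_g$ such that if $s$ and $h$ are small enough, then for $1\le i\le Q-1$,
\[
\delta_i\le C\delta_{i+1}+C\theta\sqrt{\frac{\delta_{i+1}}{sQ}}+C_gh.
\]
Here $\theta=1$ if $i=Q-1$ and $b=0$, and $\theta=0$ otherwise.
\end{lemma}
\begin{proof}
For $x=\gamma(t_i)$, write $y=y(x)=\gamma(t_{i+1})$. We claim that for all
$z\in M$,
\begin{equation} \label{twosided}
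C^{-1}d^2(y,z)\le k_i(x,z)\le2d^2(y,z)+2D\theta h\,d(y,z).
\end{equation}
The lower bound follows from Lemma \ref{pointwise}(1), since $\exp_x$ is
Lipschitz on the ball of radius $D$. If $\theta=0$, the upper bound follows
from Lemma \ref{pointwise}(2). If $\theta=1$, it follows from $k_i(x,y)=0$,
$d(x,y)\le Dh$ and $\Lip(\phi_1)\le D$.

For small $s$, the map $\Psi(z)=\exp_z(s\nabla g(z))$ is a $2$-bi-Lipschitz
diffeomorphism. Put
\[
R(x,z)=\tfrac12d^2(x,\Psi(z))-\tfrac12d^2(x,z)-sg(z)-\tfrac12s^2|\nabla g(z)|^2.
\]
Then $|R|\le C_gs$. Let $\iota$ be the injectivity radius of $M$. Where
$d(x,z)\le\iota/2$, the function $R$ is smooth in $(s,x,z)$. Its $z$-gradient
vanishes when $s=0$. It also vanishes when $z=x$, as one sees by
differentiating the identity
$\frac12d^2(z,\Psi(z))=\frac12s^2|\nabla g(z)|^2$. Hence
$|\nabla_zR|\le C_gs\,d(x,z)$ in this region. It follows that for all $z$,
\begin{equation} \label{Rbound}
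|R(x,z)-R(x,y)|\le C_gs\,(h+d(y,z))\,d(y,z).
\end{equation}
Indeed, if $d(y,z)\le\iota/4$ we integrate along a geodesic from $y$ to $z$,
and otherwise we use $|R|\le C_gs$.

The cost $\tilde k(x,z)=k_i(x,z)+R(x,z)-R(x,y(x))$ differs from
$\frac12d^2(x,\Psi(z))$ by a function of $x$ and a function of $z$. Apply
$\Psi^{-1}$ to the second factor of the optimal coupling, and of the old
coupling. The first of the resulting couplings has the smaller
$\tilde k$-cost. Let $A$ and $B$ be the $L^2$-norms of $d(y,z)$ under the
first and the second, respectively. By (\ref{twosided}) and (\ref{Rbound}),
\[
C^{-1}A^2-C_gs(hA+A^2)\le2B^2+2D\theta hB+C_gs(hB+B^2).
\]
For small $s$, this implies
\begin{equation} \label{AB}
A\le C\big(B+\sqrt{\theta hB}\,\big)+C_gsh.
\end{equation}

We now relate $A$ and $B$ to $\delta_i$ and $\delta_{i+1}$. For $u\in T_yM$,
\[
d(y,\Psi^{-1}(\exp su))\le2d(\Psi(y),\exp su)\le Cs|u-\nabla g(y)|.
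\]
The last step uses the Lipschitz bound for $\exp_y$ if $|su|\le2$, and the
diameter bound otherwise. Thus $B\le Cs\delta_{i+1}$.

Next, put $\xi'=\exp_x^{-1}\Psi(y)$, which has length at most $\iota/4$. Every
minimal $\xi\in T_xM$ satisfies $|\xi-\xi'|\le Cd(\exp\xi,\Psi(y))$. This is
clear if $|\xi|\le\iota/2$, and otherwise the distance on the right is at
least $\iota/4$. So the $L^2(\Xi_i)$-norm of $\xi-\xi'$ is at most $CA$.
Finally, $\xi'-hv_{t_i}(x)-s\nabla g(x)$ is a smooth function of $s$ and
$hv_{t_i}(x)$ that vanishes when either one is zero. Its length is therefore
at most $C_gsh$. Thus $s\delta_i\le CA+C_gsh$, and (\ref{AB}) completes the
proof.
\end{proof}

\subsection{Convergence of the ladder} \label{sec33}

We prove parts (1)--(3) of Theorem \ref{main}. Let $V$ be the field of
Proposition \ref{classify}. Limits are taken along the given sequence of
ladders.

We begin with the norms. Given $\epsilon>0$, choose $g$ with
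$\|V_1-\nabla g\|\le\epsilon$. In case (ii), choose it with $\nabla g=V_1$.
For fixed $m$, applying Lemma \ref{step} $m$ times gives
\[
\limsup\|U_{Q-m}-\nabla g\|\le C^m\left(\epsilon+\sqrt{\epsilon/\inf sQ}\right),
\]
where the square root is absent in cases (i) and (ii). The norm of $\nabla g$
in $L^2(TM,\mu_t)$ is continuous in $t$. Letting $\epsilon\to0$, we find that
$\limsup\|U_{Q-m}\|\le\|V_1\|$. Now use Lemma \ref{energy} with $j=Q-m$. It
shows that $\|U_i\|$ is bounded over the admissible indices. Letting
$m\to\infty$, it also shows that for any sequence of admissible indices $i$,
\begin{equation} \label{limsup}
\limsup\,(1-\alpha_i)\|U_i\|^2\le\|V_1\|^2.
\end{equation}
By the triangle inequality,
$\|\Xi_i\|=W_2(\mu_{t_i},\nu_{i+1})\le Dh+s\|U_{i+1}\|$. So whenever $U_i$ is
defined,
\begin{equation} \label{crude}
\|U_i\|\le\|U_{i+1}\|+\frac{2D}{sQ}.
\end{equation}
Put $i_0=0$ in the situation of part (2) or (3), and $i_0=1$ otherwise. We
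have shown that $\max_{i\ge i_0}\|U_i\|$ is bounded. The error terms below may
depend on this bound and on the test function.

Next we derive a discrete form of (\ref{weak}). For $g\in C^\infty(M)$, put
$\ell_i(g)=s^{-1}\int g\,d(\nu_i-\mu_{t_i})$. Taylor's formula along geodesics
gives
\begin{equation} \label{ell}
\ell_i(g)=\<G_g(t_i),\bar U_i\>+O(s\|g\|_{C^2}).
\end{equation}
Write $\hat g=g\circ\exp_x$ and $v=v_{t_i}(x)$. Since $\nu_{i+1}=\exp(\Xi_i)$,
for $i_0\le i<Q$ we have
\[
\ell_{i+1}(g)-\ell_i(g)=\frac1s\int
\big(\hat g(hv+su)-\hat g(hv)-\hat g(su)+\hat g(0)\big)\,dU_i(x,u).
\]
The integrand is
$sh\int_0^1\!\int_0^1d^2\hat g_{\lambda hv+\lambda'su}(v,u)\,d\lambda\,d\lambda'$.
Here $|su|\le2D$, and $d^2\hat g_0=\Hess_xg$. Hence
\[
\ell_{i+1}(g)-\ell_i(g)=h\int\Hess g(v,u)\,dU_i+O\big(h(s+h)\|g\|_{C^3}\big).
\]
Given $f\in C^\infty([0,1]\times M)$, apply this to $f(t_{i+1})$ and apply
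(\ref{ell}) to $f(t_{i+1})-f(t_i)$. We obtain
\[
\ell_{i+1}(f(t_{i+1}))-\ell_i(f(t_i))=h\<\dot G_f(t_i),\bar U_i\>+O(h(s+h)).
\]
Let $\bar U(t)$ equal $\bar U_i$ on $[t_i,t_{i+1})$ for $i\ge i_0$, and zero
for $t<t_{i_0}$. Summing over $i$ gives, uniformly in $j\ge i_0$,
\begin{equation} \label{discrete}
\<G_f(1),V_1\>-\<G_f(t_j),\bar U_j\>
=\int_{t_j}^1\<\dot G_f,\bar U\>\,dt+O(s+h).
\end{equation}
The error is $O(s+h)$, and not $O(sQ)$, because the errors in (\ref{ell}) for
$f$ itself occur only at the two ends of the sum.

Let $W$ be a weak subsequential limit of $\bar U$ in $L^2([0,1];H)$. By Lemma
\ref{bary} and (\ref{proj}), $W(t)\in\T_t$ for almost all $t$. From
(\ref{discrete}), $\<G_f(1),V_1\>=\int_0^1\<\dot G_f,W\>\,dt$ whenever $f$
vanishes near $t=0$. By Lemma \ref{regular}, $W\in{\mathcal P}$, and then
$\tr_1W=V_1$. From (\ref{limsup}) and Fatou's lemma,
$\int_0^1\|W\|^2\,dt\le\|V_1\|^2$. Proposition \ref{classify} implies that
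$W=V$. So the whole sequence $\bar U$ converges weakly to $V$.

Take a sequence of indices $j\ge i_0$ with $t_j\to t\in[0,1]$. For
$g\in C^\infty(M)$, (\ref{discrete}) now gives
\[
\lim\<G_g(t),\bar U_j\>=\<G_g(1),V_1\>-\int_t^1\<\dot G_g,V\>\,d\tau
=\<G_g(t),V(t)\>.
\]
By density,
\begin{equation} \label{weakconv}
\lim\<X,\bar U_j\>=\<X,V(t)\>\qquad\text{for all }X\in\T_t.
\end{equation}
Suppose that $t>0$ or $a>0$. Then $\alpha_j\to0$, $V(t_j)\to V(t)$ in $H$, and
$\|V(t)\|=\|V_1\|$. By (\ref{limsup}) and (\ref{weakconv}),
\begin{equation} \label{strong}
\|U_j-V(t_j)\|^2=\|U_j\|^2-2\<\bar U_j,V(t_j)\>+\|V(t_j)\|^2\longrightarrow0.
\end{equation}
By compactness of $[\epsilon,1]$ and $[0,1]$, this proves the first half of
(1), and (2). The second half of (1) follows because the $\|U_i\|$ are
bounded.

The weak convergence in (3) is (\ref{weakconv}) with $j=0$. If $sQ\to\infty$
then for each fixed $m\ge1$, (\ref{crude}) and (\ref{limsup}) give
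\[
\limsup\|U_0\|^2\le\limsup\|U_m\|^2\le\left(1+\frac1m\right)\|V_1\|^2.
\]
Thus $\limsup\|U_0\|\le\|V_1\|$. If $\|V_0\|=\|V_1\|$ then (\ref{strong})
holds with $j=0$. The proof of Theorem \ref{main} is complete.

\begin{remark}
The curve ${\mathcal V}_Q$ is indeed the linearization of the ladder. Suppose
that $a,b>0$, fix a large $Q$ and let $s\to0$. The $U_i$ stay bounded, by
Lemmas \ref{step} and \ref{energy}. Since
$\ell_{i+1}(g)=s^{-1}\int(\hat g(hv+su)-\hat g(hv))\,dU_i$, we have
\[
\<G_g(t_{i+1}),\bar U_{i+1}\>=\<G_g(t_{i+1}),A_{t_i,t_{i+1}}\bar U_i\>+O(s).
\]
As $A_{t_i,t_{i+1}}$ is invertible, $\bar U_i$ converges weakly to
${\mathcal V}_Q(t_i)$.
\end{remark}

\subsection{Examples on the circle} \label{sec34}

Let $M=\R/\Z$. Let $F$ be an absolutely continuous homeomorphism of $[0,1]$
with $F'\ge\frac12$ and $F(1-x)=1-F(x)$. Put $F_t(x)=(1-t)x+tF(x)$ and
$\mu_t=(F_t)_*dx$. This is a minimizing geodesic on any time interval where
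$F_t$ is increasing. To see this, note that folding the circle onto
$[0,\frac12]$ does not increase distances, and that increasing maps are
optimal on an interval. If $F'$ is bounded, we can take $a,b>0$.

Here $H=L^2([0,1])$. A function $X$ is orthogonal to $\T_t$ if and only if the
measure $(F_t)_*(X\,dx)$ annihilates all derivatives. This means that the
measure is a multiple of Lebesgue measure, i.e., that $X$ is a multiple of
$F_t'$. Thus
\begin{equation} \label{circle}
\T_t^\perp=\R F_t'\cap L^2([0,1]).
\end{equation}

First take $F(x)=x+\frac1{4\pi}\sin2\pi x$. Let $\Lambda$ be the plane spanned
by $1$ and $\cos2\pi x$. As $t$ runs over $[0,1]$, the line $\T_t\cap\Lambda$
turns through an angle $\omega>0$. Let $\omega_i$ be the angle turned over
$[t_i,t_{i+1}]$. As $A_{r,t}$ is now just the projection $\Pi_t$, a unit
vector $V_1\in\T_1\cap\Lambda$ gives
\[
\|{\mathcal V}_Q(0)\|=\prod_i\frac1{\cos\omega_i}
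\ge1+\frac12\sum_i\omega_i^2\ge1+\frac{\omega^2}{2Q}.
\]
Since $\|V_0\|=1$, this finishes the proof of Theorem \ref{linear}.

We turn to Theorem \ref{sharp}(2). Let ${\mathcal F}$ be the set of maps $F$
as above with $F'=\frac12$ on $(0,\frac18)$ and $F'=\frac32$ on
$(\frac18,\frac14)$. It is a complete metric space for the $L^1$-distance
between derivatives. Fix a smooth function $g$, supported in $(0,\frac14)$,
with $g(\frac1{16})\neq0$. Take $V_1=\nabla g$. The corresponding element
$X=g'\circ F$ of $H$ does not depend on $F\in{\mathcal F}$, and
$\int X\,dx=\frac43g(\frac1{16})\ne0$. Put $X_0=X-\int X\,dx$ and choose
$\lambda$ with $\|X_0\|<\lambda<\|X\|$.

If $F'\notin L^2$ then by (\ref{circle}), $\T_t=H$ for $t\in(0,1]$, while
$\T_0$ consists of the functions of mean zero. The parallel fields are then
constant in time, so $V_0=X_0$. The maps with $F'\notin L^2$ form a residual
subset of ${\mathcal F}$. Indeed, each set $\{\|F'\|_{L^2}\le N\}$ is closed
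by Fatou's lemma. It has empty interior, as one sees by taking convex
combinations with a map whose derivative is not in $L^2$.

For fixed $s$ and $Q$, we claim that $\|U_0\|$ is a continuous function on
${\mathcal F}$. The measures $\mu_t$ are absolutely continuous, so $\Xi_i$ is
unique by McCann's theorem \cite{M}. Convergence in ${\mathcal F}$ implies
weak convergence of $\mu_t$ and $\nu_Q$, and uniform convergence of
$v_t=(F-\mathrm{id})\circ F_t^{-1}$. Optimal plans are supported in a fixed
compact set, and their weak limits are optimal. By downward induction, each
$\Xi_i$ depends weakly continuously on $F$. The claim follows.

Number the given parameters by $n$. Let ${\mathcal O}_N$ be the set of
$F\in{\mathcal F}$ for which $\|U_0\|>\lambda$ for some $n\ge N$. It is open.
It contains the dense set of maps with bounded derivative, since for these
$\|U_0\|\to\|X\|$ by Theorem \ref{main}(2). By Baire's theorem, there is some
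$F\in\bigcap_N{\mathcal O}_N$ with $F'\notin L^2$. For this geodesic,
$\|V_0\|<\|V_1\|$ and $\limsup\|U_0\|\ge\lambda>\|V_0\|$. Also, the constant
function $1$ is a parallel field whose trace at $t=0$ vanishes. Reversing time
turns it into a nonzero weak solution with terminal value zero. This proves
Theorem \ref{sharp}(2).

\subsection{An example on the torus} \label{sec35}

We prove Theorem \ref{sharp}(1). Everything takes place in the Euclidean unit
disk of $M=\R^2/(4\Z)^2$. For $k\ge1$, put $m_k=2^{-k}$, $l_k=2^{-k}/100$ and
$o_k=(2^{-k},0)$. Let $B_k$ be the closed ball of radius $4l_k$ around $o_k$.
Its distance from the other balls exceeds its diameter. Therefore, if two
measures both give mass $m_k$ to $B_k$ for every $k$, an optimal coupling
moves no mass between the balls. Otherwise, it would be cheaper to match the
mass leaving each $B_k$ with the equal mass entering it.

Choose a subsequence $(s_k,Q_k)$ of the parameters with
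$s_kQ_k\le m_kl_k^2/k$. Put
\[
\delta_k=\frac{l_k}2\sqrt{\frac{s_k}{Q_k}},\qquad
\rho_k=\frac{\delta_k^2}{10},\qquad p_k(t)=(\delta_k,(1-t)l_k).
\]
Let $\sigma_k(p)=\sigma_k(-p)$ be the uniform probability measure on the two
disks of radius $\rho_k$ centered at $o_k\pm p$.

\begin{lemma} \label{disks}
If $|p|,|q|\le\frac14$ and $\<p,q\>\ge\delta_k^2$, then the only optimal
coupling of $\sigma_k(p)$ with $\sigma_k(q)$ translates the disk at $o_k\pm p$
to the disk at $o_k\pm q$.
\end{lemma}
\begin{proof}
The two disks of each measure are disjoint. Taking $o_k$ as the origin, write
$x=\epsilon p+x'$ and $y=\epsilon'q+y'$, where
$\epsilon,\epsilon'\in\{\pm1\}$ and $|x'|,|y'|\le\rho_k$. Optimal couplings
maximize the integral of $\<x,y\>$. Subtract from $\<x,y\>$ the quantity
\[
\<p,q\>+\epsilon\<q,x'\>+\tfrac12|x'|^2+\epsilon'\<p,y'\>+\tfrac12|y'|^2,
\]
which is a function of $x$ plus a function of $y$. If $\epsilon=\epsilon'$,
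the result is $-\frac12|x'-y'|^2$. If $\epsilon\ne\epsilon'$, it is at most
$-2\<p,q\>+4\rho_k<0$.
\end{proof}

As $\<p_k(0),p_k(1)\>=\delta_k^2$, the curve $\mu_t=\sum_km_k\sigma_k(p_k(t))$
is a minimizing geodesic on $[0,1]$. Let $V_1$ be its velocity at $t=1$. This
is a bounded vector field, and it lies in $\Tan_{\mu_1}$ by Lemma \ref{bary}
applied to the reversed geodesic. Then
$\nu_Q=\sum_km_k\sigma_k(p_k(1+s))$.

In flat space, $\nu_i$ is obtained from $\nu_{i+1}$ by moving each point
$x+\xi$ to $x+\xi-hv_{t_i}(x)$. By downward induction, $\nu_i$ gives mass
$m_k$ to the ball of radius $(4-t_i)l_k$ around $o_k$. So the ladder runs
independently in each $B_k$.

Consider the ladder with parameters $(s_k,Q_k)$ inside $B_k$, and drop the
subscript $k$. Put $w=(-2\delta,sl)$. Since $p(1)+w=-p(1+s)$, the part of
$\nu_Q$ in $B_k$ is $m\sigma(p(1)+w)$. For $0\le i\le Q-1$,
\[
\<p(t_i),p(t_{i+1})+w\>=-\delta^2+(1-t_i)(1-t_{i+1}+s)l^2
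\ge-\delta^2+shl^2=3\delta^2.
\]
By Lemma \ref{disks} and downward induction, $sU_i=\pm w$ on the disk at
$o\pm p(t_i)$, and the part of $\nu_i$ in $B_k$ is $m\sigma(p(t_i)+w)$.
Consequently, for all $i<Q$,
\[
\|U_i\|^2\ge\frac{4m\delta^2}{s^2}=\frac{ml^2}{sQ}\ge k.
\]
This completes the proof of Theorem \ref{sharp}.

\end{document}
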